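\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Minimal non-invertible maps by averaging]{A short construction of
minimal non-invertible skew products on the Klein bottle and the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the \v Sotola--Trofimchuk theorem
that the Klein bottle carries a minimal non-invertible fiber-preserving map.
The map is the shift on a space of sequences, and a weighted average of
coordinates identifies this space with the surface. The torus is covered by
the same argument.
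\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is minimal dynamics on circle bundles over the
circle. A continuous self-map $f$ of a compact metric space $X$ is
\emph{minimal} if all its forward orbits are dense or, equivalently, if $X$ is
the only non-empty closed set $A$ with $f(A)\subseteq A$.

Minimal maps of the circle are invertible, by a result of Auslander and
Katznelson \cite{AK}. Among compact connected surfaces, only the torus $\T^2$
and the Klein bottle $\K^2$ support minimal maps \cite{BOT}. Kolyada, Snoha
and Trofimchuk \cite{KST} found non-invertible ones on $\T^2$. Minimal
homeomorphisms of $\K^2$ go back to Ellis \cite{Ell} and Parry \cite{Parry},
and the first non-invertible minimal map of $\K^2$ is due to \v Sotola and
Trofimchuk \cite{ST}. They apply the blow-up method of Hric and J\"ager
\cite{HJ} to Parry's example. This defines the map on a dense set, in terms of
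a family of fiber measures, and most of the work goes into extending it
continuously.

Two other proofs have appeared since. Boro\'nski, Clark and Oprocha
\cite[Sections 2 and 4]{BCO} blow up the points of an orbit one at a time,
pass to the inverse limit, and recognize the limit space by Brown's
approximation theorem \cite{Brown}. Boro\'nski and Kozlowski \cite{BK} show
that a compact manifold of dimension at least two with a minimal homeomorphism
also has a non-invertible minimal map. Their argument rests on the
Denjoy--Rees technique of \cite{BCL} and on decomposition theory, and their
statement does not address fibers. Here we prove the theorem of \cite{ST}, in
the following form, with none of these tools.

\begin{theorem}\label{main}
Each of the surfaces $\K^2$ and $\T^2$ admits a continuous fiber-preserving
self-map which is minimal and non-invertible. The induced map of the base
circle can be any prescribed irrational rotation.
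\end{theorem}

The proof occupies Section~\ref{proof}. We take a minimal skew-product
homeomorphism $S$ and a map $g$ which collapses one vertical arc, and we
consider the sequences $(z_0,z_1,\dots)$ that $g$ sends to forward orbits of
$S$. The shift on these sequences is obviously continuous, and it is easily
seen to be minimal and non-invertible. The one point to settle is that the
sequences form a copy of the surface. We do this by writing down the
homeomorphism: it is the average $\sum_{n\ge0}2^{-n-1}S^{-n}(z_n)$.

Several ingredients are borrowed. The plan of blowing up a backward orbit of a
Parry-type map, symmetrically on the double cover, and the deduction of
minimality from a semiconjugacy are those of \cite{ST}. Turning a map into a
shift is a standard device, and our sequence space plays the role of the
inverse limit in \cite{BCO}. The average is modeled on the weighted sums of
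measures in \cite{HJ,ST}. What is new is its use as a global coordinate on the
sequence space, which removes both the extension problem of \cite{ST} and the
recognition problem of \cite{BCO}. We also prove the existence of $S$
\cite{Parry}, by the familiar category argument with coboundaries
(cf.\ \cite{FH,GW}), so no result of the papers cited above is assumed.

\section{Proof of the main theorem}\label{proof}

Let $\Gamma$ be the group of affine maps
\[
(x,y)\mapsto\bigl(x+k/2,\ (-1)^k y+l\bigr),\qquad k,l\in\Z .
\]
It contains the translation group $\Z^2$, and we use the models
$\T^2=\R^2/\Z^2$ and $\K^2=\R^2/\Gamma$. The fibers of both surfaces are the
images of the vertical lines $L_x=\{x\}\times\R$, which we order by the second
coordinate. A continuous map $Q$ of $\R^2$ that commutes with every element of
$\Gamma$ induces continuous maps $\widehat Q$ of $\T^2$ and $\widetilde Q$ of
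$\K^2$.

Fix an irrational number $\alpha$. Let $\mathcal B$ be the Banach space of
continuous functions $r:\R\to\R$ with $r(x+1/2)=-r(x)$, under the supremum
norm. For $r\in\mathcal B$, the homeomorphism
\[
S_r(x,y)=(x+\alpha,\ y+r(x))
\]
commutes with $\Gamma$ and maps each $L_x$ onto $L_{x+\alpha}$ by a
translation.

\begin{lemma}\label{base}
For some $r\in\mathcal B$, the map $\widehat S_r$ is minimal.
\end{lemma}

\begin{proof}
For a non-empty open set $V\subseteq\T^2$, let $G_V$ consist of those $r$ for
which every forward orbit of $\widehat S_r$ meets $V$. The pairs $(r,z)$ such
that the forward orbit of $z$ meets $V$ form an open subset of
$\mathcal B\times\T^2$, and $\T^2$ is compact, so $G_V$ is open. It suffices
to prove that $G_V$ is dense, since Baire's theorem then gives an $r$ lying in
$G_V$ for all $V$ from a countable base.

Write $\Delta h(x)=h(x+\alpha)-h(x)$. Real trigonometric polynomials with only
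odd frequencies are dense in $\mathcal B$, by Fej\'er's theorem. Each of them
equals $\Delta h$ for some $h\in\mathcal B$: divide its $k$th coefficient by
$e^{2\pi ik\alpha}-1$. So we need only approximate a given $\Delta h$ by
elements of $G_V$.

For odd $q>0$, put $h_q(x)=h(x)+\sin 2\pi qx$; then $h_q\in\mathcal B$. If
$r=\Delta h_q$, then $S_r$ sends $(x,h_q(x)+c)$ to
$(x+\alpha,h_q(x+\alpha)+c)$. Hence every forward orbit of $\widehat S_r$ is
dense in one of the closed curves $y=h_q(x)+c$. Choose an open rectangle
$I\times J\subseteq V$ such that the oscillation of $h$ on $I$ is less than
$1$. Once $q>1/|I|$, the interval $h_q(I)$ has length greater than $1$, so all
these curves meet $I\times J$, and $\Delta h_q\in G_V$. Finally,
$\|\Delta h_q-\Delta h\|\le|e^{2\pi iq\alpha}-1|$, and the right-hand side
tends to $0$ along some sequence of odd $q\to\infty$, because $2\alpha$ is
irrational.
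\end{proof}

From now on $S=S_r$, with $r$ as in Lemma~\ref{base}. Let $\omega$ be the odd
$1$-periodic function equal to $y$ on $[-1/4,1/4]$ and to $1/2-y$ on
$[1/4,3/4]$, and set
\[
g(x,y)=\bigl(x,\ y-\omega(y)\cos^2 2\pi x\bigr).
\]
This map is continuous, commutes with $\Gamma$, and moves points by at most
$1/4$. It maps each $L_x$ onto itself with slopes $1\pm\cos^22\pi x$. Thus it
is non-decreasing on every $L_x$, and it is a homeomorphism of $L_x$ when
$2x\notin\Z$. On $L_0$ it sends the segment $\{0\}\times[-1/4,1/4]$ to the
origin.

Consider the closed subset
\[
Z=\bigl\{\bz=(z_0,z_1,\dots):\ g(z_n)=S^n(g(z_0))\text{ for all }n\ge0\bigr\}
\]
of the product space $\R^2\times\R^2\times\cdots$. The group $\Gamma$ acts on
$Z$ term by term, and the shift $\sigma(\bz)=(z_1,z_2,\dots)$ is a continuous
self-map of $Z$ commuting with this action. Let $Z_x=\{\bz\in Z:z_0\in L_x\}$.
If $\bz\in Z_x$, then $z_n\in L_{x+n\alpha}$, and so $S^{-n}(z_n)\in L_x$. We
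average these points:
\[
\beta(\bz)=\sum_{n\ge0}2^{-n-1}S^{-n}(z_n).
\]

\begin{lemma}\label{key}
The map $\beta:Z\to\R^2$ is a homeomorphism. It commutes with the actions of
$\Gamma$, and $\beta(Z_x)=L_x$ for every $x$.
\end{lemma}

\begin{proof}
Since $S^{-n}$ is an isometry on each vertical line,
\begin{equation}\label{near}
|S^{-n}(z_n)-g(z_0)|=|z_n-g(z_n)|\le 1/4 .
\end{equation}
Therefore the series
$\beta(\bz)-g(z_0)=\sum_{n\ge0}2^{-n-1}\bigl(S^{-n}(z_n)-g(z_0)\bigr)$
converges uniformly on $Z$. It follows that $\beta$ is continuous,
$\beta(Z_x)\subseteq L_x$, and $|\beta(\bz)-g(z_0)|\le1/4$. The elements of
$\Gamma$ are affine and commute with $S$, and the weights add up to $1$, so
$\beta$ commutes with $\Gamma$.

Next we show that $\beta:Z_x\to L_x$ is bijective. As $\alpha$ is irrational,
$2(x+n\alpha)$ is an integer for at most one $n$. Choose $m\ge0$ such that
$2(x+n\alpha)\notin\Z$ for all $n\ge0$ other than $m$. The equations defining
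$Z$ are equivalent to
\begin{equation}\label{solve}
g(z_n)=S^{n-m}(g(z_m)),\qquad n\ge0 .
\end{equation}
Put $z_m(t)=(x+m\alpha,t)$, where $t\in\R$. For $n\ne m$, the map $g$ is an
increasing homeomorphism of $L_{x+n\alpha}$. Hence \eqref{solve} has a unique
solution $z_n(t)$, which is continuous and non-decreasing in $t$. So
$t\mapsto\bz(t)$ is a continuous bijection of $\R$ onto $Z_x$. Write
$\beta(\bz(t))=(x,b(t))$. Every term of the series for $b(t)$ is
non-decreasing in $t$, and the $m$th term is $2^{-m-1}t$ plus a constant. Thus
\[
b(t')-b(t)\ge2^{-m-1}(t'-t)\qquad\text{for }t'>t .
\]
Being continuous, $b$ is a bijection of $\R$, as required.

So $\beta$ is a continuous bijection of $Z$ onto $\R^2$. Let $D$ be a closed
disk, and let $D'$ be its closed $1/2$-neighborhood. If $\beta(\bz)\in D$,
then $S^{-n}(z_n)\in D'$ for all $n$, by \eqref{near}. Hence $\beta^{-1}(D)$
is a closed subset of the compact space $\prod_{n\ge0}S^n(D')$, and
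$\beta^{-1}$ is continuous on $D$. Since $D$ was arbitrary, $\beta$ is a
homeomorphism.
\end{proof}

We can now define two maps $F$ and $T$ of the plane by
\[
F(\beta(\bz))=\beta(\sigma(\bz)),\qquad T(\beta(\bz))=g(z_0).
\]
By Lemma~\ref{key}, both are continuous and commute with $\Gamma$, and they
satisfy $F(L_x)\subseteq L_{x+\alpha}$ and $T(L_x)\subseteq L_x$. The relation
$g(z_1)=S(g(z_0))$ says that $T\circ F=S\circ T$.

\begin{lemma}\label{dyn}
The map $\widehat F$ is minimal, and $F$ sends a vertical segment of length
$1/4$ to a point.
\end{lemma}

\begin{proof}
Let $A\subseteq\T^2$ be non-empty and closed, with $\widehat F(A)\subseteq A$.
Then $\widehat T(A)$ is non-empty, compact and mapped into itself by
$\widehat S$, so it is all of $\T^2$. Consequently the preimage $A'$ of $A$ in
$\R^2$ satisfies $T(A')=\R^2$. If $x\notin\frac12\Z+\alpha\Z$, then $g$ is
injective on all the lines $L_{x+n\alpha}$, so a sequence $\bz\in Z_x$ is
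determined by $g(z_0)$. In other words, each $w\in L_x$ is the only
$T$-preimage of $T(w)$, whence $L_x\subseteq A'$. The union of these lines is
dense, and therefore $A=\T^2$.

For the second assertion, take $x=0$ and $m=0$ in the proof of
Lemma~\ref{key}. For $|t|\le1/4$ we have $g(z_0(t))=(0,0)$, so by
\eqref{solve} the points $z_1(t),z_2(t),\dots$ do not depend on $t$. Hence
$\sigma(\bz(t))$ is constant for these $t$, while
$\beta(\bz(t))=\beta(\bz(0))+(0,t/2)$ traces a segment of length $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The maps $\widehat F$ and $\widetilde F$ are continuous and send fibers to
fibers. They cover the translation by $\alpha$ on the base circles $\R/\Z$ and
$\R/\frac12\Z$, respectively, and $\alpha$ was an arbitrary irrational number.
By Lemma~\ref{dyn}, $\widehat F$ is minimal, and hence so is its factor
$\widetilde F$. Two points of one vertical line are $\Gamma$-equivalent only
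if their distance is an integer. So the segment of Lemma~\ref{dyn} projects
injectively to both surfaces, and neither map is invertible.
\end{proof}

\begin{remark}
For the torus alone, Lemma~\ref{base} is not needed. Replace $\Gamma$ by
$\Z^2$, and let $S$ be the translation by $(\alpha,\rho)$, where
$1,\alpha,\rho$ are rationally independent. Then $\widehat S$ is minimal by
Kronecker's theorem, and Lemmas~\ref{key} and~\ref{dyn} hold with the same
proofs.
\end{remark}

\end{document}
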